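\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\VCdim}{dim_{VC}}
\DeclareMathOperator{\edim}{dim_{\mathbb{E}}}
\DeclareMathOperator{\tdim}{dim_{PL}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\inte}{int}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

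\title{Topological representation of complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that complexes of oriented matroids (COMs) are exactly the systems of sign vectors of arrangements of pseudohyperplanes in Euclidean spaces. This extends the Topological Representation Theorem of Folkman and Lawrence from oriented matroids to all COMs, and in particular to all ample sets. Furthermore, a COM has a piecewise linear (PL) representation of dimension $D$ if and only if its cell complex has a PL embedding in $\R^D$. We deduce that any COM of VC-dimension $d$ is representable in $\R^{2d}$, and we show that $2d$ is optimal already for median systems. For $D\ge d+3$ we classify the PL representations, and for $D\ge 2d+1$ we show that there is exactly one. In particular, the three realizability conjectures of Chalopin, Chepoi, and Knauer hold, for all COMs, once hyperplanes are replaced by pseudohyperplanes.
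\end{abstract}

\section{Introduction}

Oriented matroids (OMs) axiomatize central arrangements of hyperplanes. Not all of them come from such arrangements, and it is hard to decide which ones do~\cite{Mne}. Nevertheless, by the Topological Representation Theorem of Folkman and Lawrence~\cite{FoLa}, proved in piecewise linear (PL) form by Edmonds and Mandel~\cite{EdMa}, every OM has a geometric model if the hyperplanes are allowed to bend. Complexes of oriented matroids (COMs), introduced by Bandelt, Chepoi, and Knauer~\cite{BaChKn}, axiomatize the part of an arrangement that lies in an open convex set. They include OMs, affine OMs, the ample/lopsided sets of Lawrence~\cite{La}, convex geometries, and median graphs. The problem of finding a topological representation for COMs goes back to their introduction. It is conjectured in~\cite{BaChKn} that every COM is a fiber of an OM, which would reduce the problem to~\cite{FoLa}, without any control of the dimension. The obstacle to a direct approach is that the covectors of a COM list only the interior cells of the desired model. They determine neither its boundary nor its dimension, and their order complex is usually not a manifold.

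The question of dimension was raised by Chalopin, Chepoi, and Knauer~\cite{ChChKn}. They proved that ideals of convex geometries on $n$ points are realizable by hyperplanes in $\R^n$, and that the optimal dimension for multisimplicial complexes of VC-dimension $d$ is $2d$. They conjectured that all bouquets of convex geometries are realizable, that ideals of convex geometries are realizable in a dimension depending only on their VC-dimension, and that median systems of dimension $d$ are realizable in $\R^{O(d)}$.

In this paper, we prove that COMs are precisely the systems of sign vectors of arrangements of pseudohyperplanes (Theorem~\ref{th-rep}). We determine in which dimensions a given COM has a PL representation: these are the dimensions in which its cell complex embeds (Theorem~\ref{th-dim}). Every COM of VC-dimension $d$ is representable in $\R^{2d}$, and some median systems of dimension $d$ are not representable in any smaller space (Theorem~\ref{th-vc}). Thus, for pseudohyperplanes, the three conjectures of~\cite{ChChKn} hold for all COMs, with the same optimal bound as for multisimplicial complexes. Finally, for $D\ge d+3$ the PL representations of dimension $D$ correspond bijectively to the embeddings of the cell complex in the sphere $S^D$, and for $D\ge 2d+1$ the PL representation is unique (Theorems~\ref{th-class} and~\ref{th-unique}). We do not use or decide the fiber conjecture, and we do not decide the conjectures of~\cite{ChChKn} for straight hyperplanes.

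Apart from~\cite{FoLa,EdMa}, the closest earlier result is due to Rubinstein and Rubinstein~\cite{RuRu}. They represented maximum classes, which are particular ample sets, by PL arrangements obtained by thickening their cube complexes, and they studied the dimension of these arrangements. Bandelt, Chepoi, Dress, and Koolen~\cite{BaChDrKo} described ample sets as the orthant patterns of $\ell_1$-isometric sets, which need not be manifolds. Delucchi and Knauer~\cite{DeKn} studied the topology of finitary affine OMs. For general COMs it was known that the cell complex is contractible~\cite{BaChKn,MaSaSt}. Our arrangements are the arrangements of topological hyperplanes of Forge and Zaslavsky~\cite{FoZa} in which all intersections are crossings. In the proof we thicken the cell complex by a transversality argument in the manner of Buoncristiano, Rourke, and Sanderson~\cite{BuRoSa}, performed so that each dual cell thickens to a ball. We then assemble these balls by the halving argument of Edmonds and Mandel~\cite{EdMa}.

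\section{Preliminaries}
In this section, we collect the definitions and the known results about COMs and PL topology that we use.

\subsection{OMs and COMs}
Let $U$ be a nonempty finite set and let $\cL\subseteq\{-1,0,+1\}^U$ be a system of sign vectors, called \emph{covectors}. As in~\cite{ChChKn}, all systems are assumed to be \emph{simple}: each coordinate takes all three values on $\cL$. We write $\underline{X}$ for the support of a sign vector $X$, $X^0$ for its zero set, and $X|_A$ for its restriction to $A\subseteq U$. Let $\Sep(X,Y)=\{e: X_eY_e=-1\}$. The \emph{composition} $X\circ Y$ agrees with $X$ on $\underline{X}$ and with $Y$ on $X^0$. Sign vectors are ordered coordinatewise by $0<-1$ and $0<+1$.

\begin{definition}[\cite{BaChKn}]
The system $\cM=(U,\cL)$ is a \emph{complex of oriented matroids} (COM) if for all $X,Y\in\cL$:
\begin{itemize}
\item[{\bf (FS)}] $X\circ -Y\in\cL$;
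\item[{\bf (SE)}] for each $e\in\Sep(X,Y)$, some $Z\in\cL$ has $Z_e=0$ and agrees with $X\circ Y$ outside $\Sep(X,Y)$.
\end{itemize}
\end{definition}

COMs are closed under composition, since $X\circ Y=X\circ-(X\circ -Y)$. The OMs are the COMs containing the zero vector. The maximal covectors of a COM, called \emph{topes}, have full support, and so they can be read as subsets of $U$. The VC-dimension of this set family is denoted by $\VCdim(\cM)$. Ample sets, and in particular simplicial complexes, median systems, and ideals and bouquets of convex geometries, are the sets of topes of COMs; see~\cite{ChChKn}.

\begin{theorem}\label{known}
Let $\cM=(U,\cL)$ be a COM and let $X\in\cL$.
\begin{itemize}
\item[(i)] {\rm\cite[Lemma 4]{BaChKn}} The restrictions of the covectors of $\cM$ to $X^0$ are the covectors of an OM $\cM_X$, and they form a poset isomorphic to $\{Y\in\cL: Y\ge X\}$. We denote the rank of $\cM_X$ by $\rho(X)$.
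\item[(ii)] {\rm\cite{FoLa,EdMa}, \cite[Theorem 4.3.5]{BjLVStWhZi}} The order complex of $\{Y\in\cL:Y>X\}$ is a PL sphere of dimension $\rho(X)-1$.
\item[(iii)] {\rm\cite[Lemma 13]{ChKnPh}} $\VCdim(\cM)$ is the largest value of $\rho$.
\end{itemize}
\end{theorem}

The zero sets of the covectors of $\cM_X$ are the flats of a matroid on $X^0$. For $Y\ge X$, the flat $Y^0$ has rank $\rho(Y)$. A flat of rank $\rho(X)-1$ is the zero set of exactly two covectors of $\cM_X$, and these are opposite.

\subsection{PL topology}
Polyhedra are compact. Balls, spheres, manifolds, and maps between polyhedra are PL, unless a map is only said to be continuous. Manifolds are compact and may have boundary. The empty set is the sphere of dimension $-1$. We write $K*L$ for a join and $CK$ for the cone over $K$; the cone over $\varnothing$ is a point. We use the following facts from~\cite[Chapters 1--3]{RoSa}.
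\begin{itemize}
\item[(P1)] A homeomorphism between the boundaries of two $m$-balls, or between $(m-1)$-balls in these boundaries, extends to a homeomorphism of the $m$-balls.
\item[(P2)] Two $m$-manifolds glued along an $(m-1)$-manifold in their boundaries form an $m$-manifold. A collapsible manifold is a ball. Hence, if $F$ is an $(m-1)$-manifold in the boundary of an $m$-ball, then attaching $F\times[0,1]$ along $F\times\{0\}$ gives an $m$-ball.
\item[(P3)] The closed complement of an $m$-ball in an $m$-sphere is a ball. The closed complement of an $m$-ball lying in the interior of an $m$-ball $B$ is a collar $\partial B\times[0,1]$.
\item[(P4)] Let $Y,W_1,\dots,W_k$ be subpolyhedra of $W$. Triangulate $W$ so that they are subcomplexes and $Y$ is full. Let $t:W\to[0,1]$ be the simplicial map with $t^{-1}(0)=Y$. Then $t^{-1}[0,\frac12]$ is a \emph{derived neighborhood} of $Y$. It collapses, and thus retracts, onto $Y$. It is an $m$-manifold if $W$ is, and it meets each $W_i$ in a derived neighborhood of $Y\cap W_i$ in $W_i$. Any two such neighborhoods differ by a homeomorphism of $W$ that fixes $Y$ and preserves each $W_i$.
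\end{itemize}
When we take a derived neighborhood, the list $W_1,\dots,W_k$ contains all subpolyhedra under discussion. The next result is needed only for the classification and the uniqueness of representations.

\begin{theorem}[Lickorish~\cite{Li}, see also~\cite{Hu}]\label{lickorish}
Let $B$ be a ball and let $\phi,\psi:CK\to B$ be embeddings that agree on $K$ and satisfy $\phi^{-1}(\partial B)=\psi^{-1}(\partial B)=K$. If $\dim CK\le\dim B-3$, then $\phi=g\psi$ for a homeomorphism $g$ of $B$ fixing $\partial B$.
\end{theorem}

\subsection{Cell complexes}
A \emph{cell complex} is a finite family of balls with disjoint interiors such that the boundary of each of them is a union of others. We write $|P|$ for the order complex of a poset $P$. Identifying each cell with the cone over its boundary gives a homeomorphism between a cell complex and the order complex of its face poset, called a \emph{barycentric subdivision}. In particular, cell complexes with isomorphic face posets are homeomorphic cell by cell.

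A finite poset $(P,\preceq)$ is a \emph{cell poset} if $|P_{\prec x}|$ is a sphere for each $x\in P$. Then the balls $\bar x=|P_{\preceq x}|$ are the cells of a cell complex on $|P|$. We set $\dim x=\dim\bar x$ and $\dim P=\dim|P|$. For $x\prec y$, the order complex $|(x,y)|$ of the open interval is a link in $|P_{\prec y}|$, so it is a sphere of dimension $\dim y-\dim x-2$. Hence the cone $|[x,y)|$ is a ball of dimension $\dim y-\dim x-1$.

For a COM $\cM=(U,\cL)$, let $P(\cM)$ be $\cL$ with the reversed order: $X\preceq Y$ if $X\ge Y$. By Theorem~\ref{known}, this is a cell poset with $\dim X=\rho(X)$. The polyhedron $\Gamma(\cM)=|P(\cM)|$ is the \emph{cell complex of} $\cM$. It is contractible~\cite{BaChKn} and has dimension $\VCdim(\cM)$. If $\cM$ is ample, then $\Gamma(\cM)$ is its cube complex.

\section{Arrangements of pseudohyperplanes}
In this section, we define the topological model and show that its sign vectors always form a COM.

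\subsection{Representations}
A \emph{pseudohyperplane} of a topological space $E$ is a subset $H$ with two \emph{sides} $H^+,H^-$ such that some topological homeomorphism $E\to\R^m$ takes $H,H^+,H^-$ to the sets $\{x_1=0\}$, $\{x_1>0\}$, $\{x_1<0\}$. Its \emph{closed sides} are $H\cup H^+$ and $H\cup H^-$. A \emph{PL pseudohyperplane} of a ball $B$ is defined in the same way, by a PL homeomorphism $B\to[-1,1]^m$. Given a family $(H_e)_{e\in U}$ and $A\subseteq U$, set $H_A=\bigcap_{e\in A}H_e$, where $H_\varnothing$ is the whole space.

\begin{definition}
An \emph{arrangement} of dimension $D$ is a family $\cH=(H_e)_{e\in U}$ of pseudohyperplanes of a space homeomorphic to $\R^D$ such that:
\begin{itemize}
\item[(A1)] if $H_A$ meets $H_e$ and is not contained in it, then $H_A\cap H_e$ is a pseudohyperplane of $H_A$ with sides $H_A\cap H_e^\pm$.
\end{itemize}
A \emph{PL arrangement} of dimension $D$ is a family of PL pseudohyperplanes of a $D$-ball that satisfies (A1) with PL pseudohyperplanes, and also:
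\begin{itemize}
\item[(A2)] every nonempty intersection of closed sides is a ball.
\end{itemize}
\end{definition}

These are the axioms of pseudosphere arrangements~\cite[Chapter 5]{BjLVStWhZi}, with balls in place of spheres and with empty intersections allowed. By (A1), each nonempty $H_A$ is a Euclidean space, respectively a ball. A point $p$ has a sign vector $s(p)$, whose coordinate $e$ is $0$, $+1$, or $-1$ according as $p$ lies in $H_e$, $H_e^+$, or $H_e^-$. We call $\cH$ a \emph{(PL) representation} of $\cM=(U,\cL)$ if $\cL$ is the set of all $s(p)$. Two PL arrangements are \emph{isomorphic} if some PL homeomorphism between their balls preserves $s$. Let $\tdim(\cM)$ be the least dimension of a PL representation of $\cM$.

A PL arrangement in $B$ induces an arrangement in $\inte B$ with the same sign vectors. Indeed, (A1) gives $H_A\cap\inte B=\inte H_A$ by induction on $A$, and the points with sign vector $X$ form an open subset of $H_{X^0}$.

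A realization in the sense of~\cite{BaChKn,ChChKn}, by hyperplanes in an open convex set $K\subseteq\R^D$, is an arrangement. Restricting it to a polytope $B\subset K$ whose interior meets all cells gives a PL arrangement. Thus $\tdim(\cM)\le\edim(\cM)$ for every realizable COM, where $\edim$ is the Euclidean dimension of~\cite{ChChKn}.

\subsection{Arrangements define COMs}
Fix an arrangement $\cH$. For $A\subseteq U$ and $Y\in\{-1,0,+1\}^A$, let $R(Y)=\{p: s(p)|_A=Y\}$. This is an open subset of $H_{Y^0}$.

\begin{lemma}\label{regions}
Each set $R(Y)$ is empty or contractible.
\end{lemma}
\begin{proof}
We use induction on the size of $\underline{Y}$. If $Y=0$, then $R(Y)=H_A$. Otherwise let $e\in\underline{Y}$ and assume that $R(Y)\neq\varnothing$. By induction, $R=R(Y|_{A\setminus\{e\}})$ is contractible and $R^0=R\cap H_e$ is empty or contractible. In the first case $R=R(Y)$, because $R$ is connected. In the second case set $R^\pm=R\cap H_e^\pm$. By (A1), $R^+\cup R^0$ and $R^-\cup R^0$ are topological manifolds with common boundary $R^0$. Since this boundary is collared and contractible, $R$ is homotopy equivalent to the wedge $R^+\vee R^-$. Hence $R^+$ and $R^-$ are contractible, and $R(Y)$ is one of them.
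\end{proof}

\begin{lemma}\label{opposite}
If $Y\in\{-1,0,+1\}^A$ and $R(Y)\ne\varnothing$, then every point $p\in H_A$ lies in the closure of $R(-Y)$.
\end{lemma}
\begin{proof}
We again use induction on the size of $\underline{Y}$, the case $Y=0$ being trivial. Let $E=H_{Y^0}$. Suppose first that the frontier of $R(Y)$ in $E$ contains a point $q\notin H_A$. Then $Z=s(q)|_A$ satisfies $0<Z<Y$. By induction, there are points $q'\in R(-Z)$ arbitrarily close to $p$. Each of them lies in $H_{Z^0}$ and so, by induction, in the closure of $R(-Y|_{Z^0})$. The points of this last set that are close to $q'$ belong to $R(-Y)$, as required.

Suppose now that the frontier is contained in $H_A$. For $e\in\underline{Y}$, the set $E\cap H_e$ is a pseudohyperplane of $E$ containing $H_A$, and $R(Y)$ lies on one of its sides. Hence $H_A$ disconnects $E$. A proper subset of a pseudohyperplane does not disconnect the space, so $E\cap H_e=H_A$ for all $e\in\underline{Y}$. Therefore $R(Y)$ and $R(-Y)$ are the two sides of $H_A$ in $E$, and both have $p$ in their closure.
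\end{proof}

\begin{proposition}\label{converse}
The sign vectors of an arrangement form a COM.
\end{proposition}
\begin{proof}
Let $X=s(p)$ and $Y=s(q)$. By Lemma~\ref{opposite}, there are points of $R(-Y|_{X^0})$ arbitrarily close to $p$, and those close enough have sign vector $X\circ-Y$. This proves (FS). In particular, $X\circ Y$ and $Y\circ X$ are sign vectors of points. They agree on $A=U\setminus\Sep(X,Y)$. So for $e\in\Sep(X,Y)$, the set $R((X\circ Y)|_A)$ meets both sides of $H_e$. It is connected by Lemma~\ref{regions}, hence it meets $H_e$. This proves (SE).
\end{proof}

\section{Thickenings of cell complexes}
In this section, $P$ is an arbitrary cell poset. We construct manifolds divided into balls dual to the cells of $P$, and we give a criterion for two of them to be isomorphic.

\subsection{Labelled manifolds}
A \emph{labelling} of a polyhedron $W$ is a function $\ell:W\to P$ such that each $W_x=\{p:\ell(p)\succeq x\}$ is a subpolyhedron. We set $W_{\succ x}=\bigcup_{y\succ x}W_y$. Subpolyhedra of $W$ and products $W\times K$ inherit the labelling. An \emph{isomorphism}, denoted by $\cong$, is a homeomorphism that preserves labels. The \emph{standard labelling} $\lambda$ of $|P|$ assigns the label $x_0$ to the interior points of the simplex $x_0\prec\dots\prec x_k$. Thus $|P|_x$ is the dual cone $|P_{\succeq x}|$.

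\begin{definition}
A labelled polyhedron $W$ is a \emph{$P$-manifold} of dimension $m$ if:
\begin{itemize}
\item[(T1)] each $W_x$ is empty or a manifold of dimension $m-\dim x$;
\item[(T2)] $W_y\subseteq\partial W_x$ whenever $y\succ x$.
\end{itemize}
It is an \emph{$m$-thickening} of $P$ if moreover each $W_x$ is a (nonempty) ball.
\end{definition}

The first lemma is a variant of a basic property of the mock bundles of~\cite{BuRoSa}.

\begin{lemma}\label{local}
Let $W$ be a $P$-manifold of dimension $m$. Then $W$ is an $m$-manifold, and $\partial W$ is a $P$-manifold of dimension $m-1$. For each $x\in P$, the set $W_{\succ x}$ is empty or a manifold of dimension $m-\dim x-1$, and
\begin{equation}\label{bd}
\partial W_x=W_{\succ x}\cup\dot W_x,\qquad\text{where }\dot W_x=W_x\cap\partial W.
\end{equation}
\end{lemma}
\begin{proof}
Let $p\in W$ have label $y$. Triangulate $W$ so that $p$ is a vertex and all $W_x$ are subcomplexes. For $x\preceq y$, let $S_x$ be the link of $p$ in $W_x$. Then $S_y$ is a sphere or a ball of dimension $m-\dim y-1$. For $x\prec y$, the link $S_x$ is a ball of dimension $m-\dim x-1$, and its boundary contains $S_z$ whenever $x\prec z\preceq y$.

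We construct compatible homeomorphisms $S_y*|[x,y)|\to S_x$ by descending induction on $x$, starting with the identity of $S_y$. When we reach $x$, the previous homeomorphisms embed $S_y*|(x,y)|$ in $\partial S_x$. This join has the same dimension as $\partial S_x$. It is a ball, or else it is a sphere and its image is all of $\partial S_x$. In both cases (P1) extends the embedding to a homeomorphism from the cone $S_y*|[x,y)|$ onto $S_x$.

Consequently, the link of $p$ in $W$ is $S_y*|P_{\prec y}|$, and for $x\prec y$ its link in $W_{\succ x}$ is $S_y*|(x,y)|$. These are spheres or balls of the required dimensions. Moreover, $p\in\partial W$ if and only if $S_y$ is a ball, that is, if and only if $p\in\partial W_y$. Together with (T2), this gives \eqref{bd}. Finally, if $p\in\partial W$, then its link in $\dot W_x$ is $\partial S_y*|[x,y)|$. This is a sphere for $x=y$ and a ball for $x\prec y$, of dimension $m-\dim x-2$. So $\partial W$ satisfies (T1) and (T2).
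\end{proof}

\begin{lemma}\label{nbhd}
Let $W$ be a $P$-manifold of dimension $m$ and let $Y$ be a subpolyhedron such that each $Y\cap W_x$ is nonempty and collapsible. Then a derived neighborhood $N$ of $Y$ is an $m$-thickening of $P$.
\end{lemma}
\begin{proof}
By (P4), $N_x$ is a collapsible manifold of the same dimension as $W_x$, hence a ball. For $y\succ x$ we have $N_y\subseteq N_x\cap\partial W_x\subseteq\partial N_x$.
\end{proof}

A \emph{spine} of a thickening $N$ is a label-preserving embedding $|P|\to\inte N$. Every thickening has one. Indeed, triangulate $\partial N$ so that all $\dot N_x$ are subcomplexes. By \eqref{bd}, these simplices and the balls $N_x$ form a cell complex. A chain of its cells consists of simplices of some $\dot N_x$ followed by balls $N_{y}$ with $y\preceq x$. Hence a barycentric subdivision gives an identification
\begin{equation}\label{join}
N=\bigcup_{x\in P}\bar x*\dot N_x\ \subseteq\ |P|*\partial N.
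\end{equation}
If $\alpha$ is a nonempty chain of $P$ and $\gamma\subseteq\partial N$, then the interior points of a simplex $\alpha*\gamma$ have the label $\min\alpha$. In particular, the inclusion of $|P|$ in \eqref{join} is a spine.

\subsection{Existence of thickenings}
Call a homeomorphism of $|P|$ \emph{cellular} if it maps each cell $\bar x$ onto itself. The next lemma makes a map to $|P|$ transverse to the dual cones. It does so by moving the cones while keeping the map fixed. This is the property that will produce balls.

\begin{lemma}\label{transverse}
For any map $f:W\to|P|$ from an $m$-manifold, there is a cellular homeomorphism $h$ of $|P|$ such that $W$, labelled by $\lambda hf$, is a $P$-manifold of dimension $m$.
\end{lemma}
\begin{proof}
We use induction on the size of $P$. If $\dim P=0$, then each $W_x$ is a union of components of $W$ and we are done. Otherwise let $z\in P$ have the largest dimension $k$, and let $P'=P\setminus\{z\}$. Triangulate $W$ and $|P|$ so that $f$ is simplicial and the cells are subcomplexes. Choose a $k$-simplex $\Delta\subseteq\bar z$ of the triangulation, a smaller $k$-simplex $\beta\subset\inte\Delta$, and a point $b\in\inte\beta$. Set $G=f^{-1}(b)$.

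\begin{claim}\label{trivial}
For any geometric simplicial complex $K\subset\inte\Delta$, there is a homeomorphism $f^{-1}(K)\to K\times G$ that takes $f^{-1}(\gamma)$ to $\gamma\times G$ for each simplex $\gamma$ of $K$.
\end{claim}
\begin{claimproof}
Let $\alpha$ range over the simplices of $W$ with $f(\alpha)=\Delta$. The convex polytopes $\alpha\cap f^{-1}(\gamma)$ form a cell complex on $f^{-1}(K)$, and the polytopes $\gamma\times(\alpha\cap G)$ form a cell complex on $K\times G$. Both face posets are isomorphic to the poset of the pairs $(\gamma,\alpha)$.
\end{claimproof}

Since $\inte\beta$ is open in $|P|$, the product $\inte\beta\times G$ is PL homeomorphic to an open subset of $W$. Considering links, we see that $G$ is empty or an $(m-k)$-manifold. Claim~\ref{trivial}, applied to a triangulated neighborhood of $\beta$, also shows that $W'=W\setminus f^{-1}(\inte\beta)$ is an $m$-manifold with $f^{-1}(\partial\beta)\subseteq\partial W'$.

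By (P3), $\bar z\setminus\inte\beta$ is a collar $\partial\bar z\times[0,1]$, with $\partial\beta=\partial\bar z\times\{1\}$. Projecting along the collar gives a retraction $r:|P|\setminus\inte\beta\to|P'|$. By induction, there is a cellular homeomorphism $h'$ of $|P'|$ such that $W'$, labelled by $\lambda h'rf$, is a $P'$-manifold. Define a labelling $\mu$ of $|P|$ as follows. Outside $\inte\beta$, let $\mu=\lambda h'r$. Let $\mu(b)=z$, and let $\mu$ be constant on each segment $(b,p]$ with $p\in\partial\beta$.

Then $\mu=\lambda h$ for a cellular homeomorphism $h$ extending $h'$. To see this, triangulate $\partial\bar z$ so that $\lambda h'$ is constant on the interior of each simplex $\gamma$. Using (P1) and induction on $\dim\gamma$, map the ball $(\gamma\times[0,1])\cup(b*(\gamma\times\{1\}))$ onto the ball $z*h'(\gamma)$.

It remains to verify (T1) and (T2) for the labelling $\mu f$. We have $W_z=G$, and $W_x=W'_x$ if $x\not\preceq z$. Let $x\prec z$. For the labelling $\mu$, the set $(\partial\beta)_x$ is homeomorphic to the ball $|[x,z)|$, and $\beta_x=b*(\partial\beta)_x$ is a ball of dimension $k-\dim x$. By Claim~\ref{trivial}, $W_x$ is obtained by gluing the manifolds $W'_x$ and $\beta_x\times G$, both of dimension $m-\dim x$, along the manifold $(\partial\beta)_x\times G$. The latter lies in $\partial(\beta_x\times G)$. It also lies in $W'_x\cap\partial W'$, and so in $\partial W'_x$ by \eqref{bd}. Thus (T1) follows from (P2).

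Condition (T2) holds in $W'$ and in $\beta\times G$. Hence, for $y\succ x$, all points of $W_y$ outside $f^{-1}(\partial\beta)$ belong to $\partial W_x$. These points are dense in $W_y$, and (T2) follows.
\end{proof}

\begin{proposition}\label{existence}
If $|P|$ is a subpolyhedron of a $D$-manifold, then some neighborhood $N$ of $|P|$ can be labelled so that it is a $D$-thickening of $P$. The labelling restricts to $\lambda h$ on $|P|$, for a cellular homeomorphism $h$.
\end{proposition}
\begin{proof}
Let $W$ be a derived neighborhood of $|P|$ and let $f:W\to|P|$ be a retraction. Label $W$ by $\lambda hf$ as in Lemma~\ref{transverse}. Since $f$ is the identity on $|P|$, we have $|P|\cap W_x=h^{-1}(|P_{\succeq x}|)$. This set is homeomorphic to a cone, hence collapsible. Now apply Lemma~\ref{nbhd} with $Y=|P|$.
\end{proof}

The manifolds to which we apply this result come from a classical construction.

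\begin{lemma}\label{double}
Let $K$ be a polyhedron of dimension $k\ge1$, and let a (possibly empty) subpolyhedron $K_0$ be embedded in the boundary of a ball $B$ of dimension $m\ge2k$. Then the embedding extends to an embedding of $K$ in an $m$-manifold $W$ with $\partial W=\partial B$ and $K\cap\partial W=K_0$.
\end{lemma}
\begin{proof}
Take $B$ convex, and triangulate $K$ so that $K_0$ is full and linearly embedded. Send the remaining vertices to generic points of $\inte B$ and extend linearly. If $m>2k$, this is an embedding. If $m=2k$, it is an embedding apart from finitely many transversal crossings of two $k$-simplices at interior points. Each crossing has a neighborhood $I^k\times I^k$, where $I=[-1,1]$, in which the two sheets are $I^k\times\{0\}$ and $\{0\}\times I^k$. View $I^k$ as a ball in $S^k$, with complementary ball $J$. Replace the neighborhood by its closed complement in $S^k\times S^k$, and replace the sheets by the disjoint balls $J\times\{0\}$ and $\{0\}\times J$, which have the same boundaries.
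\end{proof}

\subsection{Uniqueness of thickenings}
The aim of this subsection is Proposition~\ref{concordance}, for which we need three lemmas. For a thickening $N$, let $N^+$ be obtained by attaching $\partial N\times[0,1]$ to $N$ along $\partial N\times\{0\}$. By Lemma~\ref{local} and (P2), $N^+$ is again a thickening.

\begin{lemma}\label{collar}
Both $N^+$ and the closed complement in $N$ of a derived neighborhood of $\partial N$ are isomorphic to $N$.
\end{lemma}
\begin{proof}
By \eqref{bd} and (P1), the isomorphism $\partial N\to\partial N\times\{1\}=\partial N^+$ extends over the balls $N_x$, by descending induction on $x$. So $N\cong N^+$. In $N^+$, the set $\partial N\times[\frac12,1]$ is a derived neighborhood of the boundary, and its closed complement is isomorphic to $N^+$. We conclude by (P4).
\end{proof}

\begin{lemma}\label{spines}
Let $\phi$ be a spine of a $D$-thickening $N$, where $D\ge\dim P+3$, and let $V$ be a derived neighborhood of the image of $\phi$. Then:
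\begin{itemize}
\item[(i)] the identification \eqref{join} can be chosen so that $\phi$ is the inclusion of $|P|$;
\item[(ii)] $V\cong N$;
\item[(iii)] there is a label-preserving map $\pi:V\to|P|$ with $\pi\phi=\mathrm{id}$, such that each cellular homeomorphism $h$ of $|P|$ lifts to a homeomorphism $\tilde h$ of $V$ with $\pi\tilde h=h\pi$ and $\tilde h\phi=\phi h$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We choose the cone structures of the balls $N_x$ by descending induction on $x$. Any choice gives an embedding $\psi$ of the cone $|P_{\succeq x}|$ in $N_x$, which by induction agrees with $\phi$ on the base $|P_{\succ x}|$. By \eqref{bd}, only the base is sent to $\partial N_x$ by $\phi$ or $\psi$. The codimension is at least $D-\dim P\ge3$. So Theorem~\ref{lickorish} allows us to change the cone structure so that $\psi=\phi$.

(ii) By (P4), we may assume that $V$ is defined by the triangulation \eqref{join}. Each of its vertices lies in one of the two disjoint full subcomplexes $|P|$ and $\partial N$. Therefore $V$ is the closed complement of a derived neighborhood of $\partial N$, and Lemma~\ref{collar} applies.

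(iii) For $\alpha\ne\varnothing$, the neighborhood $V$ meets a simplex $\alpha*\gamma$ of \eqref{join} in a polytope combinatorially equivalent to $\alpha\times C\gamma$. Hence $V$ is homeomorphic, cell by cell, to
\[\bigcup_{x\in P}\bar x\times C\dot N_x\ \subseteq\ |P|\times C\partial N,\]
in such a way that $\phi(p)$ corresponds to $(p,\text{apex})$. Let $\pi$ be the first projection and let $\tilde h=h\times\mathrm{id}$.
\end{proof}

\begin{lemma}\label{product}
Let $M$ be a $(D+1)$-thickening of $P$, and let $N\subseteq\partial M$ be a $D$-thickening for the inherited labelling. Then the inclusion $N\times\{0\}=N\to M$ extends to an isomorphism $N\times[0,1]\to M$.
\end{lemma}
\begin{proof}
We define homeomorphisms $N_x\times[0,1]\to M_x$ by descending induction on $x$. When we reach $x$, the map is already defined on $E=(N_x\times\{0\})\cup(N_{\succ x}\times[0,1])$. By Lemma~\ref{local} and (P2), $E$ is a ball of dimension $D-\dim x$ in the boundary of $N_x\times[0,1]$. The map is injective on $E$ because $N_x\cap M_{\succ x}=N_{\succ x}$, and its image lies in $\partial M_x$ by \eqref{bd}. It extends by (P1).
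\end{proof}

\begin{proposition}\label{concordance}
Let $D\ge\dim P+3$, and let $N^0,N^1$ be disjoint $D$-thickenings of $P$ lying in the boundary of a $(D+1)$-manifold $W$. Suppose that $|P|\times[0,1]$ is embedded in $W$ so that $|P|\times\{i\}$ is a spine of $N^i$ for $i=0,1$, and $|P|\times(0,1)\subset\inte W$. Then $N^0\cong N^1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{spines}(ii), we may replace $N^i$ by a derived neighborhood of its spine. Let $\pi_i:N^i\to|P|$ be given by Lemma~\ref{spines}(iii). Set $Y=|P|\times[0,1]$. The maps $\pi_0,\pi_1$ and the projection $Y\to|P|$ define a map $f$ on $N^0\cup Y\cup N^1$. Replace $W$ by a derived neighborhood of this set, and extend $f$ to $W$ by a retraction. By Lemma~\ref{transverse}, some labelling $\lambda hf$ turns $W$ into a $P$-manifold. The sets $Y\cap W_x=h^{-1}(|P_{\succeq x}|)\times[0,1]$ are collapsible. So by Lemma~\ref{nbhd}, a derived neighborhood $M$ of $Y$ is a $(D+1)$-thickening.

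Let $V^i=M\cap N^i\subseteq\partial M$, with the labelling $\lambda h\pi_i$ inherited from $M$. The lift $\tilde h$ takes $V^i$ isomorphically to a derived neighborhood of the spine in $N^i$ with its original labelling $\lambda\pi_i$. Hence $V^i\cong N^i$ by Lemma~\ref{spines}(ii).

By Lemma~\ref{product}, $M\cong V^0\times[0,1]$. So the closure $V$ of $\partial M\setminus V^0$ is isomorphic to $(V^0)^+$, and thus to $V^0$. Since $V^1\subseteq V$, a spine of $V^1$ is also a spine of $V$. By Lemma~\ref{spines}(ii), its derived neighborhood is isomorphic to both $V^1$ and $V$. Altogether, $N^1\cong V^1\cong V\cong V^0\cong N^0$.
\end{proof}

\section{Representation of COMs}
In this section, we prove the main results: the representation theorem, the bound in terms of the VC-dimension, and the classification of representations.

\subsection{The representation theorem}

\begin{theorem}[Topological Representation Theorem for COMs]\label{th-rep}
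For a simple system of sign vectors $\cM$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cM$ is a COM;
\item[(ii)] $\cM$ is represented by an arrangement of pseudohyperplanes;
\item[(iii)] $\cM$ is represented by a PL arrangement.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-dim}
For a COM $\cM$ and an integer $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cM$ has a PL representation of dimension $D$;
\item[(ii)] $\Gamma(\cM)$ has a PL embedding in $\R^D$;
\item[(iii)] $\Gamma(\cM)$ has a PL embedding in some $D$-manifold.
\end{itemize}
\end{theorem}

Both theorems rest on the next two lemmas. They show that the PL representations of a COM $\cM=(U,\cL)$ are the same objects as the thickenings of $P(\cM)$, the label of a point being its sign vector. Since $P(\cM)$ carries the reversed order, for a labelling $s$ of $N$ we have $N_X=\{p:s(p)\le X\}$.

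\begin{lemma}\label{rep-thick}
The ball $B$ of a PL representation of $\cM$ of dimension $D$, labelled by $s$, is a $D$-thickening of $P(\cM)$.
\end{lemma}
\begin{proof}
By (A2), $B_X$ is a ball for each $X\in\cL$. It lies in $H_{X^0}$ and contains an open subset of it, so both have the same dimension. This dimension is $D$ if $X$ is a tope. Otherwise let $Y$ cover $X$ in $(\cL,\le)$ and let $e\in X^0\setminus Y^0$. Then $\rho(X)=\rho(Y)+1$ and $Y^0\cup\{e\}$ spans $\cM_X$. Hence each covector vanishing on $Y^0\cup\{e\}$ vanishes on $X^0$, that is, $H_{X^0}=H_{Y^0}\cap H_e$. By (A1) and induction, $\dim B_X=D-\rho(X)$. Moreover, $B_Y$ lies in a closed side of $H_{X^0}$ in $H_{Y^0}$, while $B_X\subseteq H_{X^0}$. So $B_X\subseteq\partial B_Y$. This proves (T2) for covering pairs, and hence for all pairs.
\end{proof}

\begin{lemma}\label{thick-rep}
Let $N$ be a $D$-thickening of $P(\cM)$ with labelling $s$. Then $N$ is a $D$-ball, and the sets $H_e=\{p:s(p)_e=0\}$, with sides $H_e^\pm=\{p:s(p)_e=\pm1\}$, form a PL representation of $\cM$.
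\end{lemma}
\begin{proof}
A \emph{fiber} is a nonempty set of the form $\cF=\{X\in\cL:X|_A=Y\}$, where $Y\in\{-1,0,+1\}^A$. If $Z\in\cL$ satisfies $Z|_A\le Y$ and $X\in\cF$, then $Z\le Z\circ X\in\cF$. Therefore
\begin{equation}\label{fiber}
N(\cF):=\bigcup_{X\in\cF}N_X=\{p\in N: s(p)|_A\le Y\}.
\end{equation}
Since $\cF$ is closed under composition, its maximal elements have the same zero set, and so the same value of $\rho$. Denote this value by $\rho(\cF)$. We prove by induction on the size of $\cF$ that $N(\cF)$ is a ball of dimension $D-\rho(\cF)$. For a single covector this holds by the definition of a thickening.

Otherwise let $e$ be any coordinate that is not constant on $\cF$, and split $\cF$ into $\cF^+,\cF^0,\cF^-$ according to its value. By (FS) and (SE) all three parts are nonempty, so they are fibers. By \eqref{fiber},
\[N(\cF)=N(\cF^+)\cup N(\cF^-)\qquad\text{and}\qquad N(\cF^0)=N(\cF^+)\cap N(\cF^-).\]

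\begin{claim}
We have $\rho(\cF^\pm)=\rho(\cF)$, $\rho(\cF^0)=\rho(\cF)+1$, and $N(\cF^0)\subseteq\partial N(\cF^\pm)$.
\end{claim}
\begin{claimproof}
Let $T$ be a maximal element of $\cF$; note that $T_e\neq0$. For $Z\in\cF^\pm$, the covector $Z\circ T\in\cF^\pm$ has zero set $T^0$. This gives the first equality.

Let $X$ be a maximal element of $\cF^0$. A covector $Z\ge X$ belongs to $\cF$ if and only if it vanishes on $T^0$. By the maximality of $X$, no nonzero covector of $\cM_X$ vanishes on $T^0\cup\{e\}$. Hence the flat $T^0=(X\circ T)^0$ of $\cM_X$ has rank $\rho(X)-1$, which is the second equality.

It also follows that exactly one $X'\in\cF^+$ satisfies $X'\ge X$. So near a point $p$ with label $X$, the set $N(\cF^+)$ coincides with $N_{X'}$. By (T2) we have $p\in\partial N_{X'}$, hence $p\in\partial N(\cF^+)$. As $X$ ranges over the maximal elements of $\cF^0$, such points $p$ are dense in $N(\cF^0)$. The same argument applies to $\cF^-$.
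\end{claimproof}

Let $m=D-\rho(\cF)$. By induction, $N(\cF^+)$ and $N(\cF^-)$ are $m$-balls, and they meet in the $(m-1)$-ball $N(\cF^0)$ of their boundaries. By (P1), a homeomorphism $N(\cF^0)\to\{0\}\times[-1,1]^{m-1}$ extends to homeomorphisms from $N(\cF^\pm)$ onto the two halves of $[-1,1]^m$. Thus $N(\cF)$ is an $m$-ball, which completes the induction. Moreover, $N(\cF^0)$ is a PL pseudohyperplane of $N(\cF)$ with closed sides $N(\cF^\pm)$.

For $\cF=\cL$ we obtain that $N$ is a $D$-ball and that each $H_e$ is a PL pseudohyperplane. The fibers with $Y=0$ give (A1). A nonempty intersection of closed sides has the form $Q=\{p:s(p)|_A\le Y\}$. Replacing $Y$ by the composition of all $s(p)|_A$ with $p\in Q$ does not change $Q$, and the new $Y$ defines a fiber. So (A2) follows from \eqref{fiber}. Finally, each $X\in\cL$ is the sign vector of the interior points of $N_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-dim}]
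By Lemma~\ref{rep-thick}, a PL representation of dimension $D$ is a thickening, and a spine embeds $\Gamma(\cM)$ in its $D$-ball. So (i) implies (ii). Clearly (ii) implies (iii). By Proposition~\ref{existence} and Lemma~\ref{thick-rep}, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rep}]
Every polyhedron embeds in a manifold, so (i) implies (iii) by Theorem~\ref{th-dim}. Passing to the interior of the ball shows that (iii) implies (ii). By Proposition~\ref{converse}, (ii) implies (i).
\end{proof}

If $\cM$ is an OM of rank $d$, then $\Gamma(\cM)$ is a $d$-ball. In this case Theorem~\ref{th-dim} gives $\tdim(\cM)=d$, in agreement with~\cite{FoLa,EdMa}.

\subsection{Representation of COMs and VC-dimension}
Let $U$ be the disjoint union of $d$ triples, and let $\cT_d$ be the family of all subsets of $U$ with at most one element in each triple. It has VC-dimension $d$. It is a simplicial complex, and thus an ideal of a convex geometry. It is also a median system, since its graph is the product of $d$ stars $K_{1,3}$.

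\begin{theorem}\label{th-vc}
Every COM $\cM$ satisfies $\VCdim(\cM)\le\tdim(\cM)\le2\VCdim(\cM)$. Every representation of $\cT_d$, whether PL or not, has dimension at least $2d$.
\end{theorem}
\begin{proof}
The polyhedron $\Gamma(\cM)$ has dimension $d=\VCdim(\cM)\ge1$. By Lemma~\ref{double} with $K_0=\varnothing$, it embeds in a $2d$-manifold. Both inequalities now follow from Theorem~\ref{th-dim}.

For the second assertion, we adapt the classical argument of van Kampen and Flores; see~\cite{Ma}. Consider a representation of $\cT_d$ in $\R^D$. Let $Q$ be the cube complex formed by the points of $[0,1]^U$ whose support belongs to $\cT_d$. For a face $c$ of $Q$, let $R_c$ be the intersection of the sides $H_e^+$ with $x_e=1$ on $c$ and of the sides $H_e^-$ with $x_e=0$ on $c$. The vertices of $c$ are topes, so $R_c$ is nonempty, and it is contractible by Lemma~\ref{regions}. Also $R_{c'}\subseteq R_c$ for $c'\subseteq c$. By induction on the faces, we obtain a continuous map $g:Q\to\R^D$ with $g(c)\subseteq R_c$ for all $c$.

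Let $S$ be the set of all $x\in\R^U$ with $\|x\|_\infty=1$ and with median value $0$ on each triple. Projecting to $(\R^3/\R(1,1,1))^d$ and normalizing identifies $S$ with $S^{2d-1}$, compatibly with $x\mapsto-x$. For $x\in S$, the vectors $x^+=\max(x,0)$ and $x^-=\max(-x,0)$ lie in $Q$. Some coordinate $e$ equals $1$ in one of them and $0$ in the other, so $H_e$ separates $g(x^+)$ from $g(x^-)$. Thus $x\mapsto g(x^+)-g(x^-)$ is an odd continuous map $S\to\R^D\setminus\{0\}$. By the Borsuk--Ulam theorem, $D\ge2d$.
\end{proof}

This settles the topological versions of the conjectures of~\cite{ChChKn}.

\begin{corollary}
Every ample set of VC-dimension $d$ is represented by an arrangement of pseudohyperplanes in $\R^{2d}$. The bound $2d$ is optimal for ideals of convex geometries, for bouquets of convex geometries, and for median systems.
\end{corollary}

Theorem~\ref{th-vc} also transfers results of topological combinatorics to COMs, with bounds depending only on the VC-dimension. We give one example. The \emph{convex hull} of a nonempty set $S$ of topes consists of the topes that agree with $S$ in all coordinates that are constant on $S$. For ample sets and $r=2$, the following bound is due to Chase, Chornomaz, Hanneke, Moran, and Yehudayoff~\cite{Chase}.

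\begin{corollary}
Let $r$ be a prime power. In a COM of VC-dimension $d$, any set of $(r-1)(2d+1)+1$ topes contains $r$ disjoint subsets whose convex hulls have a common tope.
\end{corollary}
\begin{proof}
Take a representation in $\R^{2d}$, and view the given topes as the vertices of a simplex. As in the previous proof, map this simplex continuously to $\R^{2d}$ so that each face goes into the intersection of all sides containing its topes. By the topological Tverberg theorem~\cite{Vo}, any continuous map from a simplex of dimension $(r-1)(D+1)$ to $\R^D$ has $r$ disjoint faces whose images share a point. So the $r$ corresponding intersections of sides share an open set. This set contains a point that lies on no pseudohyperplane, and its sign vector is the required tope.
\end{proof}

\subsection{Classification of representations}
Two embeddings $\phi,\psi:\Gamma(\cM)\to S^D$ are \emph{equivalent} if $\phi=g\psi$ for a PL homeomorphism $g$ of $S^D$. A PL representation in a $D$-ball $B$ gives such an embedding: take a spine of $B$, and view it in the sphere $B\cup C\partial B$.

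\begin{theorem}\label{th-class}
Let $\cM$ be a COM and let $D\ge\VCdim(\cM)+3$. Taking the spine is a bijection between the isomorphism classes of PL representations of $\cM$ of dimension $D$ and the equivalence classes of PL embeddings $\Gamma(\cM)\to S^D$.
\end{theorem}
\begin{proof}
By Lemma~\ref{spines}(i), any two spines of $B$ differ by a homeomorphism of $B$. Homeomorphisms of balls extend to the spheres, so the correspondence is well defined.

Suppose that $B^0$ and $B^1$ have equivalent spines. Then we can place both balls in $S^D$ so that they have the same spine $\phi$. Proposition~\ref{concordance}, applied to the balls $B^i\times\{i\}$ in $S^D\times[0,1]$ and to the embedding $\phi\times\mathrm{id}$, gives $B^0\cong B^1$. So the correspondence is injective.

Now let $\psi:\Gamma(\cM)\to S^D$ be any embedding. Proposition~\ref{existence} and Lemma~\ref{thick-rep} give a PL representation in a ball $B\subset S^D$ with spine $\phi=\psi h^{-1}$, where $h$ is cellular. By (P3), we may identify $S^D$ with $B\cup C\partial B$. Choose \eqref{join} as in Lemma~\ref{spines}(i). Then the join $h*\mathrm{id}$ is a homeomorphism of $B$ that fixes $\partial B$ and takes $\phi$ to $\phi h=\psi$. Hence $\psi$ is equivalent to a spine.
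\end{proof}

\begin{theorem}\label{th-unique}
For each $D\ge2\VCdim(\cM)+1$, a COM $\cM$ has exactly one PL representation of dimension $D$, up to isomorphism.
\end{theorem}
\begin{proof}
Existence follows from Theorems~\ref{th-dim} and~\ref{th-vc}. Let $B^0,B^1$ be two such representations and let $d=\VCdim(\cM)$. Suppose first that $D\ge d+3$. Place $B^0$ and $B^1$ disjointly in the boundary of a $(D+1)$-ball. Their spines give an embedding of $\Gamma(\cM)\times\{0,1\}$. Since $D+1\ge2(d+1)$, Lemma~\ref{double} extends it to an embedding of $\Gamma(\cM)\times[0,1]$ in a $(D+1)$-manifold. By Proposition~\ref{concordance}, $B^0\cong B^1$.

The only remaining case is $d=1$ and $D=3$. Here $\Gamma(\cM)$ is a tree, and each $B^i$ consists of $3$-balls, one for each vertex, glued along disjoint discs, one for each edge. Root the tree and define the isomorphism ball by ball, moving away from the root. When we reach a ball, the map is prescribed on at most one of its discs. By the disc theorem~\cite[Theorem 3.34]{RoSa}, it extends to a homeomorphism of the boundary spheres that matches the other discs. By (P1), it extends to the ball.
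\end{proof}

\begin{corollary}
The COMs on $U$ are in bijection with the PL arrangements indexed by $U$, taken up to isomorphism and multiplication by cubes.
\end{corollary}

\begin{example}
Theorem~\ref{th-unique} does not extend to $D=2\VCdim(\cM)$. The star $K_{1,4}$ has VC-dimension $1$ and is represented by four chords cutting disjoint caps from a disc. Up to reversal, there are three cyclic orders of the chords, and they give three nonisomorphic representations.
\end{example}

\section{Closing remarks}

\paragraph{Computing the dimension.}
View a simplicial complex $L$ as an ample set. Its cube complex is the cone over $L$, which embeds in $\R^D$ if and only if $L$ embeds in $S^{D-1}$. By Theorem~\ref{th-dim}, $\tdim(L)-1$ is therefore the least dimension of a sphere containing a PL copy of $L$. For example, a graph $L$ satisfies $\tdim(L)\le3$ if and only if it is planar. A closed $5$-manifold $L$ satisfies $\tdim(L)=6$ if and only if it is a PL sphere, which is undecidable by a theorem of Novikov; see~\cite{ChLe}. So the VC-dimension determines $\tdim$ within a factor of two, but the exact value is not computable, even for ideals of convex geometries.

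\paragraph{From pseudohyperplanes to hyperplanes.}
Theorem~\ref{th-dim} gives a general lower bound for the Euclidean dimension: if $\cM$ is realizable in $\R^D$, then $\Gamma(\cM)$ embeds in $\R^D$. In the other direction, Theorems~\ref{th-rep} and~\ref{th-vc} show that topology obstructs neither the realizability of a COM nor its realizability in dimension $2\VCdim(\cM)$. As for OMs, realizability becomes the problem of stretching an arrangement of pseudohyperplanes. It would be interesting to know which COMs, besides realizable OMs, trees, and distributive lattices, satisfy $\edim(\cM)=\tdim(\cM)$.

\end{document}
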